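# Exponentially accurate discovery and extrapolation of parameterized pattern-forming dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse identification of nonlinear dynamics with control parameters (SINDyCP) learns a parameterized partial differential equation from noisy data and predicts bifurcations outside the training range. With conventional training runs, no method can reduce the error from $N$ noisy readings below order $N^{-1/2}$. Here we prove that adaptive experiments make the error exponentially small. A force that cancels the current model lets an instability amplify the model error before it is measured. Accuracy $\varepsilon$ in every coefficient then requires only $O(\log\varepsilon^{-1}\log\log\varepsilon^{-1})$ readings, at any fixed noise level. The result covers the complex Ginzburg-Landau, Oregonator, and Swift-Hohenberg equations, including parameter values at which every unforced trajectory decays. For equations of Swift-Hohenberg type near a subcritical onset, no force is needed. Timed switches of the control parameter determine the equation, up to the unit of amplitude, with error $e^{-cN}$. Lower bounds show that the second rate is optimal up to the constant $c$, and that the first is optimal up to the iterated logarithm.

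---

Sparse regression has become a standard route from spatiotemporal data to governing equations [1,2]. In pattern formation, the object of interest is usually a whole family of equations, since patterns appear and change as a driving parameter varies [3]. Nicolaou, Huo, Chen, Brunton, and Kutz addressed this problem with SINDyCP, which regresses on products of a feature library and a parameter library [4]. From noisy decaying transients of a Swift-Hohenberg equation, they predicted the snaking of localized states well outside the training range. They also found that the prediction degrades as the noise and the extrapolation distance grow.

Several lines of work reduce the effect of noise. Weak formulations avoid differentiating the data [5,6], are consistent under suitable conditions [7], and improve when the error covariance is modeled [8]. Active learning selects informative samples for sparse regression [9], and attains the rate $N^{-1/2}$ for nonlinear systems with process noise [10]. Recent work also treats parameterized operators [11] and identifiability from one experiment [12]. To our knowledge, no existing guarantee for the discovery of nonlinear partial differential equations (PDEs) improves on $N^{-1/2}$ under Gaussian measurement noise. At that rate, each further digit costs a hundred times more data.

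In this Letter, we show that each digit can be had for about the same number of readings as the previous one. The gain has to come from the experiments, because Theorem 3 below shows that no regression can obtain it from conventional runs. We use the instabilities that create patterns to amplify the error of the model.

Amplifying a residual is an old idea. It underlies the feedback code of Schalkwijk and Kailath [13], and Hamiltonian learning protocols that undo an estimated evolution [14]. Exponential sensitivity is also known in explosive autoregressions [15] and in quantum sensors quenched past a critical point [16]. The difficulty here is that an instability amplifies only a few modes at one parameter value. We prove that these modes can be made to carry every coefficient of a nonlinear PDE family.

*Building the experiments.* Consider $m$ fields on a periodic box of any dimension, with

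$$\dot u=F(u;\mu,\xi)+g,\qquad F=[\Theta_{\rm feat}(u)\otimes\Theta_{\rm par}(\mu)]\,\xi. \tag{1}$$

Here $\mu$ collects the control parameters, $\xi\in\mathbb R^p$ is unknown, and $g(x,t)$ is an applied force. The features are distinct monomials in $u$ and its spatial derivatives. Derivatives of the highest order, $2r$, occur only in linear terms. We fix finitely many training values of $\mu$ on which $\Theta_{\rm par}$ has full column rank, and assume that Eq. (1) is parabolic at each.

As in Ref. [4], the dynamics are deterministic and the measurements are noisy. A *reading* is a value $u(x,t)$ plus independent noise of mean zero and variance at most $\sigma^2$ per component. The noise distribution need not be known. For now, the experimenter chooses the initial state and the force, and can switch among the training values.

Given an estimate $\hat\xi$, choose a reference path $v(x,t)$, start the system on it, and apply

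$$g=\dot v-F(v;\mu,\hat\xi). \tag{2}$$

If $\hat\xi=\xi$, the system follows $v$ exactly. Otherwise, the deviation $w=u-v$ obeys, to first order,

$$\dot w=L(v,\mu)\,w+F(v;\mu,\xi-\hat\xi), \tag{3}$$

where $L(v,\mu)$ is the linearization of $F$ about $v$.

Each run has two parts. A short *probe* path writes the coefficient error into $w$. The reference is then held at an unstable state until $w$ has grown to a small fixed size, which takes a time logarithmic in the error. A linear regression on the final readings halves the error bound, and the procedure repeats with the new estimate.

Two conditions make this work.

- **(U)** For some smooth state $v_*$ and training value $\mu_*$, the operator $L(v_*,\mu_*)$ has an eigenvalue with positive real part. The state $v_*$ need not solve the unforced equation.
- **(I)** The semigroups $e^{tL(v,\mu)}$, over all smooth $v$ and training values $\mu$, have no common closed invariant subspace in $L^2$ except $\{0\}$ and $L^2$.

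Condition (I) expresses the coupling of modes by the nonlinearity. It holds, for example, for every scalar equation whose nonlinear terms are nonzero and contain no derivatives.

**Theorem 1.** *Let $\Xi$ be a compact set of coefficient vectors satisfying (U) and (I). There is a constant $C$ with the following property. For $\varepsilon,\nu\in(0,1/4)$ and every $\xi\in\Xi$, the adaptive procedure returns $\hat\xi$ with $|\hat\xi-\xi|\le\varepsilon$, with probability at least $1-\nu$, from*

$$N\le C(1+\sigma^2)\,J\log(J/\nu),\qquad J=\log_2(1/\varepsilon), \tag{4}$$

*readings. On the same event, every run lasts at most $CJ$, and all states and forces are bounded by $C$.*

Thresholding $\hat\xi$ at $\varepsilon$ gives the exact sparse model once all nonzero coefficients exceed $2\varepsilon$ in magnitude. The procedure and proof are in Sec. S1 of the Supplemental Material. Section S2 verifies (U) and (I) for all three PDEs studied in Ref. [4].

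*Discovery by switching alone.* Theorem 1 needs a precise actuator. A clock can replace it in the family

$$\dot u=\lambda(-i\partial_x,\mu)\,u+\sum_{j=1}^{q}b_j(\mu)\,u^{2j+1}. \tag{5}$$

Here $\lambda(k,\mu)$ is an even polynomial of degree $2r$ in $k$, and $\mu$ ranges over an interval. The coefficients of $\lambda$ and the $b_j$ are unknown combinations of finitely many linearly independent analytic functions of $\mu$. The case $r=q=2$ contains the cubic-quintic Swift-Hohenberg equation,

$$\dot u=d(\mu)u-(1+\partial_x^2)^2u+e(\mu)u^3-f(\mu)u^5. \tag{6}$$

We use $r+1$ boxes of distinct lengths $\pi/k_0,\dots,\pi/k_r$, with odd derivatives vanishing at the walls, and assume the following.

- **(O1)** Each box, with wavenumber $k$, has a simple subcritical onset at some interior value $\mu_c$. That is, at $\mu_c$ we have $\lambda(k)=0$, $\partial_\mu\lambda(k)\ne0$, $\lambda(nk)<0$ for $n=0,2,3,\dots$, and $b_1>0$. Also, $b_q$ and the leading coefficient of $\lambda$ are negative there.
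- **(O2)** The functions $b_1$, $\lambda(k_0,\cdot)$, and $\lambda(k_1,\cdot)$ are linearly independent.

For Eq. (6), suitable wavenumbers near $1$ exist whenever $d$ crosses zero transversally with $e,f>0$ and the functions $1,d,e$ are independent.

All runs in a box start from the same small seed, dominated by the critical mode $\cos kx$. A faded roll pattern is a natural example. The seed must be repeatable, but its shape and amplitude need not be known.

We let the seed fade further, regrow it at a supercritical value $\mu_+$ for a time $s$, and quench to a subcritical value $\mu_-$. The pattern dies if $s$ is below a threshold and survives if $s$ is above it. As in edge tracking [17], the threshold can be found by bisection. Backtracking makes the bisection tolerate wrong answers [18]. We show that finitely many differences between such thresholds determine Eq. (5).

Thresholds cannot determine the unit in which $u$ is measured, and this unit does not affect any bifurcation value. We therefore fix it by requiring $b_1=1$ at a reference value of $\mu$ near an onset. Write $\operatorname{dist}$ for the distance between coefficient vectors normalized in this way.

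**Theorem 2.** *Let $\xi^\circ$ satisfy (O1) and (O2). There are constants $c,C>0$ and a procedure that uses $N$ readings, timed switches of $\mu$, and no force, such that*

$$\mathbb E\,\operatorname{dist}(\hat\xi,\xi)^2\le C\exp\!\left[-\frac{cN}{(1+\sigma^2)^2}\right]. \tag{7}$$

*The bound is uniform over $\xi$ in a neighborhood of $\xi^\circ$ and over the seeds specified in Sec. S3. The total duration of all runs is at most $CN^2$.*

The proof is in Sec. S3. The theorem is local, so it presupposes a preliminary fit whose accuracy does not depend on $N$. Readings are used only to decide whether a pattern is present. A one-bit detector that errs independently with probability at most $1/3$ would serve as well.

*Performance.* The next bounds apply to every estimator and allow adaptive choices.

**Theorem 3.** *Let the noise be Gaussian with variance $\sigma^2$. Suppose that a procedure attains a sufficiently small accuracy $\varepsilon$, with probability at least $3/4$, throughout a ball about $\xi^\circ\in\mathbb R^p$.*

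*(i) If each component of the signal is bounded by $u_{\max}$, through the dynamics or through saturation of the sensor, then*

$$N\ge\frac{\tfrac34p\log(c/\varepsilon)-\log2}{\tfrac m2\log(1+u_{\max}^2/\sigma^2)}. \tag{8}$$

*(ii) Suppose that each run is unforced, stays at one training value, and starts in a fixed compact set of smooth states. Suppose also that either the runs are confined to a fixed time interval on which these solutions exist, or all of these solutions converge to linearly stable steady states at $\xi^\circ$. Then*

$$N\ge c\,\sigma^2/\varepsilon^2. \tag{9}$$

The short proofs are in Sec. S4. By part (i), the dependence on $\varepsilon$ in Eq. (4) is optimal up to the factor $\log J$. Applied to the $p-1$ normalized coefficients, it also shows that the error in Eq. (7) cannot decay faster than exponentially. Part (ii) covers every fit to runs of the kind used in Ref. [4], including weak, debiased, and maximum-likelihood fits with actively chosen samples.

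*Parameter extrapolation.* Any prediction that is a locally Lipschitz function of $\xi$ inherits the accuracy of Theorem 1. If it does not depend on the unit of $u$, it also inherits that of Theorem 2. By the implicit function theorem, this includes simple onsets and nondegenerate folds of localized states outside the training range.

The extrapolation example of Ref. [4] gives a direct comparison. It is Eq. (6) on a periodic box of length $64\pi$, trained on $1<\mu<3$, with

$$\begin{aligned}d&=-0.691-0.073\mu-0.003\mu^2,\\ e&=1.791-0.306\mu-0.025\mu^2,\\ f&=0.758+0.056\mu+0.005\mu^2.\end{aligned}$$

Throughout that range,

$$\frac12\frac{\mathrm d}{\mathrm dt}\int u^2\le\Big(d+\frac{e^2}{4f}\Big)\int u^2\le-0.1\int u^2 .$$

Every unforced run therefore decays, and Eq. (9) holds however long the runs last.

Now linearize about the uniform state with $v_*^2=3e/(10f)$. The mode $k=1$ has growth rate $d+9e^2/(20f)$, which is about $0.26$ at $\mu=1.2$. Theorem 1 thus applies to any three training values that include $1.2$. For the same equation, box, and parameter range, the cost of locating a nondegenerate snaking fold falls from order $\varepsilon^{-2}$ to order $\log\varepsilon^{-1}\log\log\varepsilon^{-1}$.

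This accuracy also makes a finite parameter library unnecessary. Suppose that the vector $\theta(\mu)$ of feature coefficients is known only to be analytic and bounded in the Bernstein ellipse $E_R$. This ellipse has foci at the ends of the training interval $[-1,1]$ and semiaxes summing to $R$. Suppose also that the pairs $(\theta(\mu),\theta(\mu_*))$, viewed as models with two training values, lie in a compact set as in Theorem 1.

Apply the theorem at $n+1$ Chebyshev points with accuracy $R^{-n}$, and interpolate. The Chebyshev coefficients of $\theta$ are $O(R^{-j})$ [19], so those of the interpolant have errors $O(R^{-n})$. On a smaller ellipse $E_{R'}$ the Chebyshev polynomials obey $|T_j|\le R'^{\,j}$, and the error there is $O((R'/R)^n)$. At fixed noise and confidence, extrapolation to accuracy $\varepsilon$ therefore costs $O(\log^2\varepsilon^{-1}\log\log\varepsilon^{-1})$ readings. The ill conditioning of analytic continuation [20] affects only the constant.

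*Discussion.* With an accessible instability, the cost of overcoming measurement noise is nearly logarithmic in the desired accuracy. The price is greater control of the experiment than SINDyCP assumes. Theorem 1 needs a calibrated, spatially resolved force. Theorem 2 needs a repeatable seed, precise switching, and access to the onset. The particular coefficients of Ref. [4] never reach $d=0$, so only Theorem 1 applies to that example.

The results also assume that the library contains the true dynamics. Actuator errors and bounded disturbances are amplified along with the model error, and the iteration of Theorem 1 converges only down to a constant multiple of their size (Sec. S1C). The method is therefore suited to experiments that are reproducible but hard to measure. We have not optimized the constants or tested the procedures numerically. It remains open whether the factor $\log J$ in Eq. (4) is necessary.

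## References

1. S. L. Brunton, J. L. Proctor, and J. N. Kutz, Proc. Natl. Acad. Sci. U.S.A. **113**, 3932 (2016).
2. S. H. Rudy, S. L. Brunton, J. L. Proctor, and J. N. Kutz, Sci. Adv. **3**, e1602614 (2017).
3. M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).
4. Z. G. Nicolaou, G. Huo, Y. Chen, S. L. Brunton, and J. N. Kutz, Data-driven discovery and extrapolation of parameterized pattern-forming dynamics, Phys. Rev. Research **5**, L042017 (2023).
5. P. A. K. Reinbold, D. R. Gurevich, and R. O. Grigoriev, Phys. Rev. E **101**, 010203(R) (2020).
6. D. A. Messenger and D. M. Bortz, J. Comput. Phys. **443**, 110525 (2021).
7. D. A. Messenger and D. M. Bortz, Asymptotic consistency of the WSINDy algorithm in the limit of continuum data, arXiv:2211.16000.
8. D. M. Bortz, D. A. Messenger, and V. Dukic, Bull. Math. Biol. **85**, 110 (2023).
9. A. Larrañaga, U. Fasel, and S. L. Brunton, How low can you go? Active learning for sparse model discovery in the ultra-low-data limit, arXiv:2606.12182.
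10. H. Mania, M. I. Jordan, and B. Recht, J. Mach. Learn. Res. **23**(32), 1 (2022).
11. M. Wendels and J. N. Kutz, Data-driven discovery of sparse governing equations with parameterized operators, arXiv:2611.28556.
12. N. Boullé, D. Halikias, S. E. Otto, and A. Townsend, A zero-one law for one-shot system identification, arXiv:2607.15832.
13. J. P. M. Schalkwijk and T. Kailath, IEEE Trans. Inf. Theory **12**, 172 (1966).
14. N. Wiebe, C. Granade, C. Ferrie, and D. G. Cory, Phys. Rev. Lett. **112**, 190501 (2014).
15. T. W. Anderson, Ann. Math. Stat. **30**, 676 (1959).
16. K. Gietka, L. Ruks, and T. Busch, Quantum **6**, 700 (2022).
17. J. D. Skufca, J. A. Yorke, and B. Eckhardt, Phys. Rev. Lett. **96**, 174101 (2006).
18. U. Feige, P. Raghavan, D. Peleg, and E. Upfal, SIAM J. Comput. **23**, 1001 (1994).
19. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Chaps. 4 and 8.
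20. L. Demanet and A. Townsend, Found. Comput. Math. **19**, 297 (2019).
21. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
22. S.-N. Chow, X.-B. Lin, and K. Lu, J. Differ. Equations **94**, 266 (1991).
23. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

---

# Supplemental Material

The positive constants $c$ and $C$ may change from line to line. They do not depend on the accuracy, the confidence, or the noise level.

## S1. Forced experiments

Let $X=H^s$, with $s$ larger than $2r$ plus half the spatial dimension. Under the force (2), the deviation satisfies

$$\dot w=F(v+w;\mu,\xi)-F(v;\mu,\hat\xi). \tag{S1}$$

Fix $\xi^\circ\in\Xi$. On bounded time intervals, the solution depends analytically on $(w(0),\xi,\hat\xi)$ near $(0,\xi^\circ,\xi^\circ)$. This follows from the usual contraction argument for semilinear parabolic equations [21, Secs. 3.3–3.4]. The argument includes the highest-order coefficients, because their semigroup is a Fourier multiplier with uniform smoothing bounds in a complex neighborhood of $\xi^\circ$.

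### A. Probes

Evaluate linearizations at $\hat\xi$, and set $\Lambda=e^{L(v_*,\mu_*)}$. This operator is compact and norm continuous in $\hat\xi$. By (U), its spectral radius $\rho$ at $\xi^\circ$ exceeds $1$. Choose

$$1<\rho_1<\rho<\rho_2<\rho_1^2$$

with no eigenvalue of modulus $\rho_1$. Let $\Pi$ be the finite-rank spectral projection for the eigenvalues of modulus greater than $\rho_1$, and put $G_n=\|\Lambda^n\|$.

Uniformly near $\xi^\circ$, the inverse powers of $\Lambda$ on $\operatorname{ran}\Pi$ are $O(\rho_1^{-j})$, and $\|\Lambda^j(1-\Pi)\|=o(\rho_1^j)$. Hence $G_n\ge c\rho_1^n$, and

$$G_j\le C\rho_2^{\,j},\qquad G_j\le C\rho_1^{\,j-n}G_n\ \ (j\le n),\qquad \|\Lambda^n(1-\Pi)\|=o(G_n). \tag{S2}$$

A *probe* is a path $(v(t),\mu(t))$, $-T\le t\le0$, with $v(0)=v_*$. The field $v$ is smooth in $x$ and continuous and piecewise linear in $t$. The parameter is piecewise constant and takes training values. Let $U$ be the propagator of the linearization along the probe. If $w(-T)=0$ and $\delta\xi=\xi-\hat\xi$, then

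$$w(0)=M\delta\xi+O(|\delta\xi|^2),\qquad M\delta\xi=\int_{-T}^0U(0,t)\,F(v(t);\mu(t),\delta\xi)\,\mathrm dt .$$

**Lemma 1.** *At $\hat\xi=\xi^\circ$, for every nonzero functional $\ell$ on $\operatorname{ran}\Pi$ and every $\delta\xi\ne0$, some probe has $\ell(\Pi M\delta\xi)\ne0$.*

*Proof.* By ellipticity, $\ell\circ\Pi=\langle\psi,\cdot\rangle_{L^2}$ for a smooth field $\psi\neq0$. Suppose that $\langle\psi,M\delta\xi\rangle=0$ for all probes.

Take a probe with total propagator $U$. Precede it by a hold of duration $\tau$ at an arbitrary $(v,\mu)$, followed by a linear ramp to its starting state. Differentiate at $\tau=0$, and then let the duration of the ramp tend to zero. The propagator of the ramp tends strongly to the identity in $L^2$, so

$$\langle\psi,U F(v;\mu,\delta\xi)\rangle=0 .$$

Holds joined by short ramps approximate, strongly, every finite product $S$ of the semigroups in (I), including the empty product. Thus $F(v;\mu,\delta\xi)$ belongs to

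$$Y=\{w\in L^2:\ \langle\psi,Sw\rangle=0\text{ for all such }S\}.$$

This subspace is closed and invariant, and it does not contain $\psi$. By (I), $Y=\{0\}$. Hence $F(v;\mu,\delta\xi)=0$ for all $v$ and all training values. The features are independent and $\Theta_{\rm par}$ has full rank, so $\delta\xi=0$, a contradiction. ∎

By compactness of the unit spheres, there are finitely many probes with

$$\max_i|\ell(\Pi M_i\delta\xi)|\ge c\,\|\ell\|\,|\delta\xi|$$

for all $\ell$ and $\delta\xi$. By continuity, this persists for $\hat\xi$ near $\xi^\circ$. Take $\ell=\ell'\circ\Lambda^n$, where the unit functional $\ell'$ attains the norm of $\Lambda^n$ on $\operatorname{ran}\Pi$. The $X$ and $L^2$ norms are equivalent on that space. The last bound in (S2) then gives, for all large $n$,

$$\max_i\|\Lambda^nM_i\delta\xi\|_{L^2}\ge c\,G_n|\delta\xi| . \tag{S3}$$

We also use the empty probe, for which $M_0=0$.

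### B. Amplification

Suppose that $|\delta\xi|\le\varepsilon\le\varepsilon_0$. Fix a small $\eta>0$, and take $\varepsilon_0\ll\eta$. After each probe, hold the reference at $(v_*,\mu_*)$ for $n$ time units, where $n$ is the first integer with $\varepsilon G_n\ge\eta$. Then $\varepsilon G_n\le C\eta$ and $n\le C\log(1/\varepsilon)$. For small $\varepsilon_0$, this $n$ is large enough for (S3).

Let $w_j$ be the deviation after $j$ time units. Taylor expansion of the time-one map of (S1) gives

$$w_{j+1}=\Lambda w_j+B\,\delta\xi+O(\|w_j\|^2+\varepsilon^2),\qquad w_0=M_i\delta\xi+O(\varepsilon^2),$$

where $B$ is bounded and does not depend on the probe.

By (S2), the solution of this recursion without remainders has norm at most $C_1\eta\rho_1^{\,j-n}$. Also $\varepsilon\le C\eta\rho_1^{-n}$. Suppose that $\|w_l\|\le2C_1\eta\rho_1^{\,l-n}$ for $l<j\le n$. Since $\rho_2<\rho_1^2$, the accumulated remainder at step $j$ is at most

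$$C\rho_2^{\,j}\varepsilon^2+C\sum_{l<j}\rho_2^{\,j-1-l}\eta^2\rho_1^{2(l-n)}\le C\eta^2\rho_1^{2(j-n)} .$$

For small $\eta$, this closes the induction. Subtracting the run with the empty probe cancels the terms in $B$. The final fields therefore satisfy

$$u^{(i)}-u^{(0)}=\Lambda^nM_i\delta\xi+O(\eta^2)\quad\text{in }X. \tag{S4}$$

### C. Regression

Regard $\Phi_i=\varepsilon\Lambda^nM_i$ as an $m\times p$ matrix function of $x$. It is computable from $\hat\xi$. With an overbar for the spatial average, we have $|\Phi_i(x)|\le C\eta$, and (S3) gives

$$\Gamma=\sum_i\overline{\Phi_i^{\mathsf T}\Phi_i}\ge c\eta^2I .$$

The least-squares update is

$$\hat\xi_{\rm new}=\hat\xi+\varepsilon\,\Gamma^{-1}\sum_i\overline{\Phi_i^{\mathsf T}\big(u^{(i)}-u^{(0)}\big)}. \tag{S5}$$

By (S4), its error is at most $C\eta\varepsilon$. Fix $\eta$ so that this is at most $\varepsilon/(8\sqrt p)$.

Now estimate the averages involving $u$ from readings at $n_x$ independent uniform points. This adds an error with mean zero and standard deviation at most $C\varepsilon\eta^{-1}\sqrt{(1+\sigma^2)/n_x}$. For $n_x=C(1+\sigma^2)$, Chebyshev's inequality puts each coordinate within $\varepsilon/(2\sqrt p)$ of the truth with probability at least $3/4$.

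Take the coordinatewise median of $C\log(J/\nu)$ independent repetitions. By Hoeffding's inequality, the new error is at most $\varepsilon/2$, except with probability $\nu/(2J)$.

Errors of size $\omega\le\varepsilon$ in the initial state or force, measured in $X$ uniformly in time, add $O(\omega)$ at each step of the recursion. They add $O(\eta\omega/\varepsilon)$ to (S4) and $O(\omega)$ to (S5). The halving therefore continues as long as $\varepsilon\ge C\omega$.

### D. Initialization

Choose finitely many triples $(v,\mu,x)$ whose values $F(v;\mu,\xi)(x)$ determine $\xi$ linearly. An unforced run from $v$ gives

$$\frac{u(x,\tau)-v(x)}{\tau}=F(v;\mu,\xi)(x)+O(\tau),$$

uniformly on $\Xi$. With $\tau$ small and fixed, averages and medians reach any fixed accuracy with probability at least $1-\nu/2$, from $C(1+\sigma^2)\log(1/\nu)$ readings.

Finitely many of the neighborhoods used in Secs. S1A–C cover $\Xi$. Take $\varepsilon_0\le1/2$ much smaller than a Lebesgue number of this cover. An initial estimate of accuracy $\varepsilon_0$ then selects a neighborhood that contains $\xi$ and all successful iterates. At most $J$ halvings are needed, and a union bound proves Theorem 1. ∎

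## S2. The three model equations

Suppose that the nonlinear terms contain no derivatives, and that they involve and act on only one block of components. Let $K(v)$, $v\in\mathbb R^m$, be their Jacobian at a training value. Assume that these matrices are not all zero and have no common nontrivial invariant subspace in the block.

Let $Y\neq\{0\}$ be a closed invariant subspace as in (I). Applying $e^{tL(0,\mu)}$ shows that $Y$ contains a nonzero analytic field $w$. We claim that if the block part of $w$ is nonzero, then $Y$ contains every $L^2$ field in the block.

By Duhamel's formula, $(e^{tL(v,\mu)}-e^{tL(0,\mu)})/t$ tends strongly to multiplication by $K(v(x))$, which therefore preserves $Y$. By bounded pointwise approximation, so does $\mathbf 1_EK(v)$, for measurable sets $E$ and constant $v$. The same follows for $\mathbf 1_EQ$, with $Q$ in the algebra generated by the $K(v)$.

A field $\psi\perp Y$ thus satisfies $\psi(x)\cdot Qw(x)=0$ almost everywhere. The block part of $w$ is nonzero almost everywhere, and at such points the vectors $Qw(x)$ span the block. The block part of $\psi$ therefore vanishes, which proves the claim.

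**Swift-Hohenberg.** The block is one dimensional, so (I) holds. Condition (U) was checked in the main text.

**Complex Ginzburg-Landau.** For $\dot A=A+(1+ib)\nabla^2A-(1-ic)|A|^2A$, the Jacobians are $w\mapsto-(1-ic)(2|A|^2w+A^2\bar w)$. Their span contains all reflections of the plane, which have no common invariant line. This gives (I). The state $v_*=0$ has growth rate $1$, which gives (U).

**Oregonator.** In the notation of Ref. [4], the nonlinear block is $(C_X,C_Y)$. With $\kappa=k_2C_H$, its Jacobians span

$$\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad\begin{pmatrix}4k_4&\kappa\\0&\kappa\end{pmatrix}.$$

The first matrix preserves only the lines through $(1,1)$ and $(0,1)$. The second preserves neither.

If $w$ has only a $C_Z$ component, then $L(0,\mu)w\in Y$ has a nonzero $C_Y$ component. So in every case $Y$ contains the whole block. The linear coupling from $C_X$ to $C_Z$ then supplies the third component, which proves (I).

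At zero concentrations, the reaction Jacobian has nonnegative off-diagonal entries and the positive diagonal entry $k_3C_AC_H$. By the Perron-Frobenius theorem it has a positive eigenvalue. Thus (U) holds for every $C_B>0$, on both sides of the Hopf bifurcation.

## S3. Switching experiments

### A. Dynamics near onset

Fix a box, and work with even $2\pi/k$-periodic functions in $H^r$. Write $u=\alpha\cos kx+y$, with $y\perp\cos kx$, and use the norm $|\alpha|+\|y\|$. Abbreviate $\lambda(k,\mu)$ to $\lambda$, and $\lambda(k,\mu_+)$ to $\lambda_+$. Let $\kappa_j=4^{-j}\binom{2j+1}{j}$ be the coefficient of $\cos kx$ in $\cos^{2j+1}kx$. Near onset, the modes in $y$ decay at a rate of at least some $\beta>0$.

We use the center manifold and stable foliation theorems [21, Chap. 6; 22] in the following form. For small $\rho$ and $(\mu,\xi)$ near $(\mu_c,\xi^\circ)$, the ball $\|u\|\le4\rho$ contains a locally invariant curve $y=Y(\alpha)$, with $Y=O(\alpha^3)$ and $Y'=O(\alpha^2)$. On this curve,

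$$\dot\alpha=\lambda\alpha+\kappa_1b_1\alpha^3+O(\alpha^5). \tag{S6}$$

There is also a function $z(u)$, equal to $\alpha$ on the curve, such that $z-\alpha$ has Lipschitz constant at most $1/4$. Compare the solution from $u$ with the solution on the curve that starts at amplitude $z(u)$. While both remain in the ball, they differ by at most $C\|y-Y(\alpha)\|e^{-\beta t/2}$.

We fix $\rho$ first, and use only values with $|\mu-\mu_c|\ll\rho^4$. Three further objects are analytic in their arguments and in $\xi$, by the analytic implicit function theorem.

The first is the branch of steady states given by Lyapunov-Schmidt reduction. Parameterized by its $\cos kx$ coefficient $a$, it is

$$V(a)=a\cos kx+O(a^3),\qquad \bar\mu(a)=\mu_c-\frac{\kappa_1b_1}{\partial_\mu\lambda}a^2+O(a^4),$$

with $\bar\mu$ even. For $a>0$, these states are saddles with one unstable direction.

The second is the strong stable manifold of $V(a)$, which is its stable manifold when $a>0$. It is a graph $V(a)+y+h(y,a)\cos kx$, given by the Lyapunov-Perron formula

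$$h(y,a)=-\int_0^\infty e^{-\lambda t}\big[\mathcal N(V+w(t))-\mathcal N(V)\big]_1\,\mathrm dt . \tag{S7}$$

Here $\mathcal N$ is the nonlinear part of Eq. (5), and the subscript $1$ selects the $\cos kx$ coefficient. The decaying deviation obeys $\|w(t)\|\le C\|y\|e^{-\beta t/2}$. This construction is analytic through $a=0$. For $\|y\|\le|a|$, it gives $h=O(a^2\|y\|)$ and $D_yh=O(a^2)$.

The third is the unstable manifold $W(A)=A\cos kx+O(A^3)$ of zero at $\mu_+$. We parameterize it so that $W(e^{\lambda_+t})$ is a solution.

At $\mu_-=\bar\mu(a)$, the curve $W$ meets the stable manifold of the saddle where

$$W_1(A)-a=h\big(W_\perp(A)-V_\perp(a),a\big). \tag{S8}$$

For fixed $\mu_+$ and small $a$, this has an analytic solution $A(a)=a+O(a^3)$. Define the crossing time

$$\tau(\mu_+,\mu_-)=\lambda_+^{-1}\log A .$$

### B. Crossing times determine the equation

**Lemma 2.** *There are $p-1$ differences $\tau(\mu_+,\mu_-)-\tau(\mu_+,\mu_-')$, each taken within one box, that form smooth local coordinates for the normalized coefficient vectors near $\xi^\circ$.*

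*Proof.* Let $\delta$ denote differentiation at $\xi^\circ$ along a vector $\delta\xi$. A change in the unit of $u$ has

$$\delta\lambda=0,\qquad\delta b_j=-2j\gamma b_j, \tag{S9}$$

and leaves every difference unchanged. It suffices to show that no other vector does so to first order. We can then select $p-1$ differences with independent gradients and apply the inverse function theorem.

Suppose, then, that $\delta\tau(\mu_+,\mu_-)$ does not depend on $\mu_-$, for every box and every $\mu_+$. At fixed $\mu_-$, the saddle amplitude changes by

$$\frac{\delta a}{a}=\chi(a)=-\frac{\delta\bar\mu(a)}{a\bar\mu'(a)} .$$

The function $\chi$ is meromorphic at $0$ and does not depend on $\mu_+$. Our supposition reads

$$-\frac{\delta\lambda_+}{\lambda_+}\log A+\delta\log A\big|_a+\big(1+O(a^2)\big)\chi(a)=\text{const} \tag{S10}$$

for all small $a>0$. The factor $1+O(a^2)$ is the analytic function $aA'/A$.

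*Linear terms.* Everything in (S10) is meromorphic in $a$, except the multiple of $\log a$ in the first term. Hence $\delta\lambda_+=0$. This holds on an interval of values $\mu_+$, and so for all $\mu$ by analyticity. Thus $\delta\lambda(k,\mu)$, a polynomial of degree at most $r$ in $k^2$, vanishes at $r+1$ points. It vanishes identically. In particular $\delta\bar\mu(0)=0$, so $\chi$ is analytic.

*A relation for nonlinear terms.* Suppose also that $\delta b_i=0$ for $i<j$. The perturbation of the equation then begins at degree $2j+1$. It follows that $\delta\bar\mu=O(a^{2j})$, $\delta V=O(a^{2j+1})$, and $\delta W=O(A^{2j+1})$. The $\cos kx$ component of $\lambda_+AW'=F(W)$ gives

$$\delta W_1=\frac{\kappa_j\,\delta b_j(\mu_+)}{2j\lambda_+}A^{2j+1}+O(A^{2j+3}).$$

The coefficients of the equation for $w$ in (S7) change by $O(a^{2j})$, so $\delta h=O(a^{2j}\|y\|)$. In (S8), we have $y=O(a^3)$ and $\delta y=O(a^{2j+1})$. At fixed $A$ and $a$, the right side of (S8) therefore changes by only $O(a^{2j+3})$. Consequently,

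$$\delta\log A\big|_a=-\frac{\kappa_j\,\delta b_j(\mu_+)}{2j\lambda_+}a^{2j}+O(a^{2j+2}).$$

If $\chi(0)=0$, the constant in (S10) is zero. Then

$$\chi(a)=\frac{\kappa_j\,\delta b_j(\mu_+)}{2j\lambda_+}a^{2j}+O(a^{2j+2}).$$

The left side does not depend on $\mu_+$. We conclude that

$$\chi(0)=0\quad\Longrightarrow\quad\delta b_j\text{ is a constant multiple of }\lambda(k,\cdot). \tag{S11}$$

*Cubic term.* The vector (S9) has $\chi\equiv\gamma$. In box $i\in\{0,1\}$, subtract it with $\gamma_i=\chi(0)$, and apply (S11) with $j=1$. This gives

$$\delta b_1+2\gamma_ib_1=\omega_i\,\lambda(k_i,\cdot)$$

for constants $\omega_i$. Subtracting the two relations and using (O2) yields $\gamma_0=\gamma_1$ and $\omega_0=\omega_1=0$. After removing this common change of unit, $\delta b_1=0$.

*Higher terms.* For $j\ge2$, the bound $\delta\bar\mu=O(a^{2j})$ gives $\chi(0)=0$. By (S11), $\delta b_j$ is a multiple of both $\lambda(k_0,\cdot)$ and $\lambda(k_1,\cdot)$, so it vanishes. Induction on $j$ completes the proof. ∎

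### C. Outcomes of a run

Fix the finitely many parameter values from Lemma 2, and one subcritical value $\mu_0$ near onset in each box. Shrink the neighborhood of $\xi^\circ$ so that each value stays strictly on its side of onset.

A *seed* is a state with $\|y\|\le\alpha$ and $\alpha_0\le\alpha\le\alpha_1$. Here $\alpha_1$ is sufficiently small, and $\alpha_0>0$ is arbitrary but fixed.

Given a small resolution $\zeta$, set $t_0=C_0\log(1/\zeta)$, with $C_0$ large. A run starts from the seed and holds $\mu_0$ for time $t_0$, then $\mu_+$ for time $s$, and then $\mu_-$ for time $t_0$.

**Lemma 3.** *There is a time $s_0\in[ct_0,Ct_0]$, independent of $\mu_-$, with the following property. Put $s_*=s_0+\tau(\mu_+,\mu_-)$. At the end of the run,*

$$\overline{u^2}\le c_1\ \text{ if } s\le s_*-\zeta,\qquad \overline{u^2}\ge2c_1\ \text{ if } s\ge s_*+\zeta,$$

*where $c_1>0$ is a constant. All runs are uniformly bounded.*

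*Proof.* At fixed $\mu$, the energy

$$\mathcal E_\mu(u)=-\int\Big[\tfrac12u\,\lambda(-i\partial_x,\mu)u+\sum_j\frac{b_j\,u^{2j+2}}{2j+2}\Big]\mathrm dx$$

does not increase. By the sign conditions in (O1), its sublevel sets are bounded in $H^r$, and $\mathcal E_\mu\ge-C\,\overline{u^2}$. Since there are only two switches, all runs are uniformly bounded. A switch therefore changes the energy by much less than $\rho^4$.

A state with $\rho/2\le\alpha\le2\rho$ and $y=O(\rho^3)$ has $\mathcal E_\mu\le-c\rho^4$, because $b_1>0$. Once a run passes through such a state, it has $\overline{u^2}\ge2c_1$ from then on, for a suitable $c_1$. We say that it has *escaped*.

*First hold.* On the boundary of the cone $\|y\|\le\alpha$, the rate of change of $\|y\|$ is at most $-\beta\alpha+C\alpha^3$. This is less than $\dot\alpha=\lambda\alpha+O(\alpha^3)$, so the cone is invariant. The hold ends with $e^{-Ct_0}\le\alpha\le e^{-ct_0}$ and $\|u\|\le\zeta^2$.

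*Second hold.* At $\mu_+$, the invariant curve is the unstable manifold $W$. The starting state has $\alpha/2\le z(u)\le2\alpha$. Hence, until escape,

$$\big\|u(s)-W(e^{\lambda_+(s-s_0)})\big\|\le C\zeta^2$$

for some $s_0\in[ct_0,Ct_0]$ that does not involve $\mu_-$. Since $a\ll\rho$, escape during this hold occurs only after time $s_*$.

*Third hold.* Suppose that the run has not escaped, and now use the function $z$ for $\mu_-$. Along $W$, it increases with $\alpha$ with slope at least $1/2$. It equals $a$ at time $s_*$, where $\dot\alpha$ is bounded below.

If $s\le s_*-\zeta$, the state at the quench therefore has $-C\zeta^2\le z\le a-c\zeta$. If $s\ge s_*+\zeta$, it has $z\ge a+c\zeta$. In (S6), the point $a$ is a hyperbolic repeller and $0$ is a hyperbolic attractor. Within time $C\log(1/\zeta)$, the first solution settles below $\overline{u^2}=c_1$, and the second escapes. Taking $C_0$ large completes the proof. ∎

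### D. Bisection

To decide an outcome, repeat the run and read both copies at the same uniformly random point. The product of the readings has mean $\overline{u^2}$ and variance at most $C(1+\sigma^2)^2$. Thus $C(1+\sigma^2)^2$ readings compare $s$ with $s_*$, with error probability at most $1/12$, whenever $|s-s_*|\ge\zeta$.

Fix a large integer $n$ and take $\zeta=4^{-n}$. Then $s_*\in(1,S)$, with $S=Cn$. Shift $[0,S]$ by a uniform random number in $[0,1]$, and form its tree of dyadic subintervals. Except with probability at most $2\zeta(2^n+1)$, no endpoint of depth at most $n$ lies within $\zeta$ of $s_*$.

Following Ref. [18], walk on this tree for $n$ steps from the root. At each step, compare $s_*$ with both endpoints of the current interval. If it appears to lie outside, move to the parent, or stay if at the root. Otherwise, compare it with the midpoint and move to the indicated child.

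Define the score as the depth of the deepest ancestor containing $s_*$, minus the number of levels from that ancestor down to the current interval. An interval counts as its own ancestor. Conditional on the past, each step raises the score by one with probability at least $3/4$, and otherwise lowers it by at most one.

By the Azuma-Hoeffding inequality, the final score exceeds $n/4$, except with probability $e^{-n/32}$. The final midpoint is then within $S\,2^{-n/4}$ of $s_*$.

Apply this search to the at most $2(p-1)$ thresholds from Lemma 2. The unknown $s_0$ cancels in each difference. Project the differences onto a fixed closed ball in the coordinate chart, and invert the chart. The resulting error is always bounded, and it is $O(e^{-cn})$ except with probability $O(e^{-cn})$.

The procedure uses $C(1+\sigma^2)^2n$ readings, and each run lasts $O(n)$. Choosing $n$ to fit the budget $N$ proves Theorem 2. ∎

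## S4. Lower bounds

We use the standard inequalities of Fano and Pinsker [23].

*Part (i).* The ball contains at least $(c/\varepsilon)^p$ points at mutual distance greater than $2\varepsilon$. Draw $\xi$ uniformly from them. Given the earlier readings, each component of the next reading has variance at most $u_{\max}^2+\sigma^2$. That reading therefore carries at most $\frac m2\log(1+u_{\max}^2/\sigma^2)$ of information about $\xi$.

The procedure identifies the chosen point with probability at least $3/4$. By Fano's inequality, the total information is at least $\frac34p\log(c/\varepsilon)-\log2$. The chain rule gives Eq. (8).

*Part (ii).* For $\xi,\xi'$ near $\xi^\circ$, every permitted run satisfies

$$\sup_{x,t}|u_\xi(x,t)-u_{\xi'}(x,t)|\le C|\xi-\xi'| . \tag{S12}$$

On a fixed time interval, this follows from smooth dependence and compactness. In the stable case, each solution enters a ball in which the flow over some fixed time is a contraction. This remains true for nearby initial states and coefficients. A finite cover bounds the entry time, and the differences accumulated after entry form a convergent geometric series. This proves (S12).

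Take $|\xi-\xi'|=3\varepsilon$. By (S12) and the chain rule, the relative entropy between the two laws of the data is at most $CN\varepsilon^2/\sigma^2$, whatever adaptive choices are made. The procedure distinguishes the two models, so their total variation distance is at least $1/2$. By Pinsker's inequality, the relative entropy is at least $1/2$, which gives Eq. (9).

The same argument applies to any smooth scalar prediction with nonzero gradient, such as the position of a fold, by displacing $\xi$ along that gradient. ∎
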